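\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\lam{\lambda}
\def\R{\mathbb{R}}

\begin{document}
\title{A short proof of the Liouville theorem for ancient periodic solutions to the axi-symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Ren and Zhang proved that a bounded mild ancient solution of the axially symmetric Navier-Stokes equations is constant if it is periodic in $z$ and $\Gamma=rv_\theta$ is bounded. Their proof adapts the De Giorgi-Nash-Moser theory. We replace that theory by one application of the strong maximum principle and one energy inequality with an explicit weight. The argument does not need $\Gamma$ to be bounded, so it proves the conjecture of Koch, Nadirashvili, Seregin and \v{S}ver\'ak for all $z$-periodic solutions.
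\end{abstract}

\section{Introduction}

Liouville theorems enter the regularity theory of evolution equations through rescaling. If a solution is magnified around points where it is largest, the limit is a bounded solution defined for all negative times, called an ancient solution. A classification of such solutions therefore restricts the ways in which a singularity can form.

For the Navier-Stokes equations, Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} showed that bounded mild ancient solutions are constant in two dimensions, and also in three dimensions if they are axially symmetric and have no swirl. They conjectured that \textit{the same is true for axially symmetric solutions with swirl}, and proved it when $|v|\le C/r$, where $r$ is the distance to the axis. Related regularity results were obtained independently in \cite{CSTY}. Other sufficient conditions, on the stream function or on the integrability of $rv_\theta$, were given in \cite{LZ11} and \cite{LZZ}.

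Lei, Ren and Zhang \cite[Theorem 1.1]{LRZ1}, \cite{LRZ2} proved the conjecture for solutions which are periodic along the axis and have bounded $rv_\theta$. Their proof, the only one we know for time dependent solutions, combines a mean value inequality obtained by Moser iteration, a logarithmic estimate based on inequalities of Nash and Poincar\'e, an $L^1$ lower bound, and an iteration of oscillation estimates. For steady solutions there are proofs by energy methods: see \cite[Section 5]{LRZ1}, and the work of Bang, Gui, Wang and Xie \cite{BGWX}, where no bound on $rv_\theta$ is required. In this note we give a short energy proof in the time dependent case.

To state the result, write $v=v_re_r+v_\theta e_\theta+v_ze_z$ in cylindrical coordinates, with components independent of $\theta$, and put $b=v_re_r+v_ze_z$. The axially symmetric Navier-Stokes equations (ASNS) are
\begin{equation}\label{asns}
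\begin{cases}
\p_tv_r+b\cdot\nabla v_r-\frac{v_\theta^2}{r}+\p_rp=\big(\Delta-\frac1{r^2}\big)v_r,\\
\p_tv_\theta+b\cdot\nabla v_\theta+\frac{v_rv_\theta}{r}=\big(\Delta-\frac1{r^2}\big)v_\theta,\\
\p_tv_z+b\cdot\nabla v_z+\p_zp=\Delta v_z,\\
\p_r(rv_r)+\p_z(rv_z)=0,
\end{cases}
\end{equation}
where $\nabla=(\p_r,\p_z)$ and $\Delta=\p_r^2+\frac1r\p_r+\p_z^2$. In terms of $\Gamma=rv_\theta$, the second equation reads
\begin{equation}\label{gamma}
\p_t\Gamma+b\cdot\nabla\Gamma+\frac2r\p_r\Gamma=\Delta\Gamma .
\end{equation}

\begin{thm}\label{main}
Every bounded mild ancient solution $v$ of the ASNS which is periodic in $z$ has the form $v=ce_z$ for a constant $c$.
\end{thm}

This contains the theorem of \cite{LRZ1,LRZ2}, which assumes in addition that $\Gamma$ is bounded. We have not found the statement without that assumption in the literature.

Here a bounded solution on $\R^3\times(-\infty,0]$ is called mild if
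\begin{equation}\label{mild}
v(t)=e^{(t-s)\Delta}v(s)-\int_s^te^{(t-\tau)\Delta}\,\mathbb{P}\operatorname{div}(v\otimes v)(\tau)\,d\tau
\qquad\text{for } s<t\le0,
\end{equation}
with $\mathbb P$ the Helmholtz projection. We quote two facts about the Navier-Stokes equations. Both are also used in \cite{LRZ1}.
\begin{itemize}
\item[(A)] \cite[Proposition 4.1]{KNSS} A bounded mild ancient solution is smooth, and each of its space-time derivatives is bounded on $\R^3\times(-\infty,0]$.
\item[(B)] \cite[Theorem 5.2]{KNSS} A bounded ancient weak solution which is axially symmetric and has $v_\theta\equiv0$ is of the form $c(t)e_z$.
\end{itemize}
Beyond these we need only the Liouville theorem for harmonic functions and the strong maximum principle \cite[Chapter 3]{PW}, in the following form: if a smooth solution of $\p_sw+u\cdot\nabla w=\Delta w$ on $\R^2\times(-\infty,0]$, with $u$ bounded, attains its supremum at a point with $s=0$, then it is constant.

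The idea of the proof is that, for a large constant $A$, the quantity
\[
E(t)=\iint\frac{|\Gamma|^3}{(A+r)^{21/4}}\,r\,dr\,dz ,
\]
integrated over one period, is a Lyapunov function. It is bounded because $|\Gamma|\le Cr$. Since the weight decreases in $r$, the term $\frac2r\p_r\Gamma$ in \eqref{gamma} produces a damping term. This damping beats the errors caused by diffusion and transport wherever either the weight is nearly flat or $v_r$ is small. The first alternative holds for $r\ll A$, and periodicity forces the second for large $r$. Thus $E$ decreases at a definite rate as long as it stays away from zero, which is impossible for a bounded function on $(-\infty,0]$.

Several ingredients come from earlier work. Writing $v_r$ as the $z$-derivative of a bounded periodic function is the key observation of \cite{LRZ1}. The decay of $v_r$ also appears there (Lemmas 5.1 and 5.2), where it is derived using the bound on $\Gamma$ and applied to steady solutions. We prove it directly, by the vorticity argument of \cite[Theorem 5.1]{KNSS}. Weighted $L^2$ estimates for $\Gamma$, with a weight defined in part by an auxiliary PDE, are used in \cite[Sections 4 and 5]{LRZ1}. The $L^q$ estimates for $\Gamma$ are classical \cite{CL}; for versions with pure power weights see \cite{Sh} and the references there. What is new here is the monotone quantity $E$ and the resulting way of finishing the proof.

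In Section 2 we prove the decay of $v_r$. In Section 3 we prove the inequality for $E$ and deduce Theorem \ref{main}.

\section{Decay of the radial velocity}

From now on $v$ is as in Theorem \ref{main}, with period $Z_0$. On the half plane $\theta=0$, the functions $v_r,v_\theta,v_z$ are the Cartesian components of $v$. So by (A) they are smooth in $(r,z,t)$ up to $r=0$, and all their derivatives are bounded.

Integrating the last equation of \eqref{asns} over a period shows that $r\int_0^{Z_0}v_r\,dz$ does not depend on $r$. It vanishes at $r=0$, hence
\begin{equation}\label{mean}
\int_0^{Z_0}v_r(r,z,t)\,dz=0\qquad\text{for all } r \text{ and } t.
\end{equation}

\begin{lem}\label{decay}
As $r\to\infty$, $v_r\to0$ uniformly in $z$ and $t$.
\end{lem}

\begin{proof}
Let $\omega=\p_zv_r-\p_rv_z$, and let $m=\limsup_{r\to\infty}\sup_{z,t}|\omega|<\infty$. By \eqref{asns},
\begin{equation}\label{vort}
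\begin{aligned}
\p_t\omega+b\cdot\nabla\omega-\p_r^2\omega-\p_z^2\omega&=\frac{\p_r\omega+v_r\omega+\p_z(v_\theta^2)}{r}-\frac{\omega}{r^2},\\
\p_rv_r+\p_zv_z&=-\frac{v_r}{r},
\end{aligned}
\end{equation}
and both right hand sides tend to $0$ uniformly as $r\to\infty$.

Take any points $(r_n,z_n,t_n)$ with $r_n\to\infty$. By the Arzel\`a-Ascoli theorem, a subsequence of the translates
\[
(v_r,v_z)(r_n+y_1,\,z_n+y_2,\,t_n+s)
\]
converges, locally uniformly with all derivatives, to a bounded field $u=(u_1,u_2)$ on $\R^2\times(-\infty,0]$. Put $w=\p_2u_1-\p_1u_2$. By \eqref{vort}, \eqref{mean} and the definition of $m$,
\[
\p_sw+u\cdot\nabla_yw=\Delta_yw,\qquad \operatorname{div}_yu=0,\qquad \int_0^{Z_0}u_1\,dy_2=0,\qquad |w|\le m .
\]

First choose the points so that $|\omega(r_n,z_n,t_n)|\to m$. Then $|w|=m$ at $(y,s)=(0,0)$, so the strong maximum principle gives $w\equiv m$ or $w\equiv-m$. Green's formula on a disc of radius $\rho$ yields $\pi\rho^2m\le2\pi\rho\|u\|_\infty$ for every $\rho$. Hence $m=0$.

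Now let the points be arbitrary. Since $m=0$, the bounded field $u(\cdot,s)$ is curl free and divergence free. It is therefore harmonic, hence constant in $y$. As $u_1$ has mean zero, $u_1\equiv0$. So every sequence of points with $r_n\to\infty$ has a subsequence along which $v_r\to0$, which proves the lemma.
\end{proof}

Define
\[
L(r,z,t)=-\int_0^zv_r(r,\zeta,t)\,d\zeta ,\qquad\text{so that}\qquad v_r=-\p_zL .
\]
By \eqref{mean}, $L$ has period $Z_0$ in $z$, and so $|L|\le Z_0\sup_z|v_r|$. Thus $L$ is bounded, and by Lemma \ref{decay} there is $r_0>0$ such that $|L|\le\frac1{10}$ for $r\ge r_0$. We fix $A=1+r_0\|L\|_\infty^2$. Then $rL^2\le A+\frac r{100}$ everywhere, and consequently
\begin{equation}\label{A}
\frac{r(1+L^2)}{A+r}\le\frac{101}{100}\qquad\text{for all } r,z,t .
\end{equation}

\section{Vanishing of $\Gamma$}

Integrals in this section are taken over $\{r>0,\ 0<z<Z_0\}$ with respect to $d\mu=r\,dr\,dz$. Set
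\[
\alpha=\frac{21}4,\qquad \lam(r)=(A+r)^{-\alpha},\qquad F=|\Gamma|^3,\qquad E(t)=\int F\lam\,d\mu .
\]
Since $F\le\|v\|_\infty^3r^3$, for all $R\ge0$ and $t\le0$ we have
\begin{equation}\label{tail}
\int_{r\ge R}F\lam\,d\mu\le Z_0\|v\|_\infty^3\int_R^\infty(A+r)^{-5/4}dr=4Z_0\|v\|_\infty^3(A+R)^{-1/4}.
\end{equation}
In particular, $E$ is bounded on $(-\infty,0]$.

\begin{lem}\label{energy}
For all $t\le0$,
\[
E'(t)\le-\frac1{20}\int\frac{F\lam}{(A+r)^2}\,d\mu .
\]
\end{lem}

\begin{proof}
The function $F$ is $C^2$. Multiplying \eqref{gamma} by $3r|\Gamma|\Gamma$ and using the last equation of \eqref{asns}, we get
\[
r\,\p_tF=\p_r\big(r\p_rF-rv_rF-2F\big)+\p_z\big(r\p_zF-rv_zF\big)-6r|\Gamma||\nabla\Gamma|^2 .
\]
We multiply this by $\lam$ and integrate in $dr\,dz$. By (A), every term in the identity, as well as the flux $r\p_rF-rv_rF-2F$, is $O((1+r)^4)$ uniformly in $z$ and $t$. Since $\alpha>5$, the integrals converge, we may differentiate $E$ under the integral sign, and there is no boundary term at infinity. There is none at $r=0$ because $F=0$ there, and the $\p_z$ term integrates to zero by periodicity. Finally $\lam'=-\alpha\lam/(A+r)$, and
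\[
\int_0^{Z_0}v_rF\,dz=-\int_0^{Z_0}(\p_zL)F\,dz=\int_0^{Z_0}L\,\p_zF\,dz .
\]
We obtain
\begin{equation}\label{identity}
E'=\int\Big[\frac{\alpha}{A+r}\big(\p_rF-L\p_zF\big)-6|\Gamma||\nabla\Gamma|^2-\frac{2\alpha F}{r(A+r)}\Big]\lam\,d\mu .
\end{equation}
By the Cauchy-Schwarz inequality and $xy\le6x^2+\frac1{24}y^2$, we have the pointwise bound
\begin{align*}
\frac{\alpha}{A+r}\big(\p_rF-L\p_zF\big)
&\le|\Gamma|\cdot|\nabla\Gamma|\cdot\frac{3\alpha\sqrt{1+L^2}\,|\Gamma|}{A+r}\\
&\le6|\Gamma||\nabla\Gamma|^2+\frac{3\alpha^2(1+L^2)}{8(A+r)^2}\,F .
\end{align*}
Inserting it in \eqref{identity} gives
\begin{equation}\label{bracket}
E'\le-\int\Big[2-\frac{3\alpha}8\cdot\frac{r(1+L^2)}{A+r}\Big]\frac{\alpha}{r(A+r)}\,F\lam\,d\mu .
\end{equation}
By \eqref{A}, the bracket is at least $2-\frac{63}{32}\cdot\frac{101}{100}=\frac{37}{3200}>\frac1{100}$. Since $\frac\alpha r\ge\frac5{A+r}$, the lemma follows.
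\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E(t_0)=2\delta>0$ for some $t_0$. By Lemma \ref{energy}, $E(t)\ge2\delta$ for all $t\le t_0$. Choose $R$ so large that the right hand side of \eqref{tail} is at most $\delta$. Then the region $r<R$ contributes at least $\delta$ to $E(t)$, and Lemma \ref{energy} gives
\[
E'(t)\le-\frac{\delta}{20(A+R)^2}\qquad\text{for all } t\le t_0 .
\]
Hence $E(t)\to\infty$ as $t\to-\infty$, although $E$ is bounded. This contradiction shows that $E\equiv0$, that is, $v_\theta\equiv0$.

By (B), $v=c(t)e_z$. Then $v\otimes v$ is constant in space, so the integral in \eqref{mild} vanishes and $c(t)=c(s)$ for all $s<t$.
\end{proof}

\begin{rem}
The exponents are found as follows. With $|\Gamma|^q$ in place of $|\Gamma|^3$, the energy converges if $\alpha>q+2$, and the coefficient $\frac{3\alpha}8$ in \eqref{bracket} becomes $\frac{q\alpha}{4(q-1)}$, which must be less than $2$. These two conditions are compatible exactly when $2<q<4$. For $q=3$ they read $5<\alpha<\frac{16}3$.
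\end{rem}

\begin{rem}
The argument of \cite{LRZ1} treats \eqref{gamma} as a linear equation, and uses only that $L$ is bounded. The proof above is shorter because it also uses the equations for $v_r$ and $v_z$, through Lemma \ref{decay}, to make $L$ small far from the axis.
\end{rem}

\end{document}
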